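# Reconstruction of convex bodies from Minkowski tensors of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a sharp stability theorem for averages of area measures of any order $j$. If a convex body is a Blaschke mean of order $j$ of bodies within distance $\rho$ of $K$, then it is within $C\rho\log(1/\rho)$ of a translate of $K$. For $j\ge2$, the logarithm cannot be reduced. As a consequence, the translation invariant Minkowski tensors of order $j$ and rank at most $s$ determine shape with error $O(s^{-1}\log^2s)$. The exponent of $s$ is optimal for every order and every dimension. The estimate tolerates noise and gives consistency of least squares reconstruction.

## 1 Introduction

Minkowski tensors serve as descriptors of shape in physics and materials science, see, e.g., [20]. The translation invariant ones are the moments of the area measures $S_1(K,\cdot),\dots,S_{n-1}(K,\cdot)$ of a convex body $K\subseteq\mathbb R^n$. We call the moments of $S_j(K,\cdot)$ the tensors of *order* $j$. Those of order $n-1$ are the surface tensors. By the Aleksandrov–Fenchel–Jessen theorem, the tensors of any one order determine a body with interior points up to translation. Only finitely many tensors can be measured, so one wants to know how far apart two bodies can be when their tensors agree up to rank $s$.

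Kousholt and Kiderlen [13] gave a stability result for $j=1$, where the problem is linear. For $j=n-1$, Kousholt [12, Thm. 4.5] bounded the translative Hausdorff distance $\delta^t$ by $Cs^{-(1-\varepsilon)/(4n)}$. Böröczky, Machado and Ramos [3] recently found the sharp Hölder exponent in Minkowski's problem. Together with Jackson's theorem, their result gives the rate $s^{-1/(n-1)}$, as An [1] observed for spherical designs. For the intermediate orders $1<j<n-1$, the classical stability estimates have exponents that decay exponentially in $j$, see [10] and [19, Sec. 8.5]. These orders present an additional obstacle. Their area measures do not form a convex set, so a smoothed or interpolated area measure need not belong to any convex body.

The purpose of this paper is to determine the optimal exponent for all orders. For bodies with given bounds on inradius and circumradius, and with identical tensors of order $j$ up to rank $s$, we show that
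$$\delta^t(K,L)\le C\,\frac{\log^2s}{s}\tag{1.1}$$
(Theorem 5.3). The distance can be at least $c/s$, even if the tensors of all orders agree (Theorem 5.4). Thus the optimal exponent is $1$ for all $j$ and $n$. We do not determine the optimal power of the logarithm in (1.1).

We deduce (1.1) from our main result, which makes no reference to moments. Suppose that an average of $j$th area measures of bodies within distance $\rho$ of $K$ equals an average of $j$th area measures of bodies within distance $\rho$ of $L$. Then
$$\delta^t(K,L)\le C\rho\log(1/\rho)\tag{1.2}$$
(Theorem 5.1). In particular, Hausdorff balls are convex under Blaschke addition of order $j$, up to a logarithmic factor. For $j=1$, this is Minkowski addition, and no logarithm occurs. For every $j\ge2$, the bound (1.2) is sharp, already for the mean of two bodies close to the ball (Theorem 5.2).

The main step of the proof is to approximate test functions by differences of solutions of a Hessian equation. These solutions need not be support functions, and this is how the obstacle above is avoided. Several ideas come from elsewhere. The comparison of sublevel sets follows pluripotential theory [11], and the penalized equation is modelled on Berman's approximation of envelopes [2]. The a priori estimates follow Guan and Ma [9]. Section 4 builds on the Bochner method of Shenfeld and van Handel [21]. The use of an obstacle problem in place of a Calderón–Zygmund decomposition is taken from Ouyang, Spector and Stockdale [18]. The Lipschitz estimates for optimal transport potentials in [16, 17] suggested that a nearly linear bound might hold.

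Section 2 contains the notation. The approximation results are proved in Section 3, and the linearized operator is studied in Section 4. The stability results follow in Section 5, which ends with a comparison with volume tensors. Section 6 treats reconstruction from noisy measurements.

## 2 Notation and preliminaries

Let $n\ge2$, $d=n-1$ and $1\le j\le d$. We refer to [19] for convex geometry. The class $\mathcal K^n(r,R)$ consists of the convex bodies that contain a ball of radius $r$ and lie in the concentric ball of radius $R$. We may assume $r\le1\le R$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $n,r,R$. We write $h_K$ for the support function, $\delta$ for the Hausdorff metric, and $\delta^t(K,L)=\min_x\delta(K,L+x)$. Integrals with no measure indicated are over $S^{n-1}$ with respect to spherical Lebesgue measure. The letter $\ell$ denotes a linear function restricted to $S^{n-1}$.

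The measure $S_j(K,\cdot)$ is weakly continuous in $K$. It determines $K$ up to translation among bodies with interior points [19, Sec. 8.1]. Up to normalization, the tensor of order $j$ and rank $s$ is $\int y^s\,S_j(K,dy)$. Let $\psi_j^s(K)$ be the vector of *harmonic intrinsic volumes*, that is, of the integrals with respect to $S_j(K,\cdot)$ of an orthonormal basis of the spherical harmonics of degree at most $s$. It has $m_s=O(s^{n-1})$ entries. Two bodies have the same tensors of order $j$ up to rank $s$ exactly when their vectors $\psi_j^s$ agree.

For symmetric $d\times d$ matrices, let $p(A_1,\dots,A_j)$ be the mixed discriminant of $A_1,\dots,A_j$ and $d-j$ identity matrices. Superscripts indicate repeated arguments. Then $p(A):=p(A^j)$ is the normalized $j$th elementary symmetric function of the eigenvalues. Let $\Gamma$ be the component of $\{p>0\}$ that contains the identity $I$. By Gårding's theory [6], $\Gamma$ is a convex cone containing the positive definite matrices, and $p^{1/j}$ is concave on $\Gamma$. For $A\in\Gamma$ and symmetric $B$, the polynomial $x\mapsto p(A+xB)$ has only real zeros. Moreover,
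$$p(A_1,\dots,A_j)\ge\prod_{i}p(A_i)^{1/j}\quad(A_i\in\overline\Gamma),\qquad p(B,A^{j-1})^2\ge p(A)\,p(B^2,A^{j-2}),\tag{2.1}$$
where the second inequality requires $j\ge2$.

For smooth functions on $S^{n-1}$, put
$$Qf=\nabla^2f+fI,\qquad [f_1,\dots,f_j]=p(Qf_1,\dots,Qf_j).$$
A bracket with fewer than $j$ entries is completed with the constant function $1$. A smooth function $f$ is *admissible* if $Qf\in\Gamma$ everywhere, and *regular* if $Qf$ is positive definite everywhere. A regular $f$ is the support function of a body whose $j$th area measure has density $[f^j]$. We write $f\preceq g$ if $Q(g-f)\in\overline\Gamma$ everywhere. By (2.1), the bracket is increasing for $\preceq$ in each entry when the other entries are $\succeq0$.

Since each $Qf_i$ is a Codazzi tensor,
$$[f,f_2,\dots,f_j]=\operatorname{div}(T\nabla f)+f\operatorname{tr}T$$
for a divergence-free symmetric tensor field $T=T(f_2,\dots,f_j)$, see, e.g., [21]. This field is positive definite when $f_2,\dots,f_j$ are admissible. It follows that $\int f_0[f_1,\dots,f_j]$ is symmetric in all $j+1$ functions, and that
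$$w[wg,f_2,\dots,f_j]-wg[w,f_2,\dots,f_j]=\operatorname{div}(w^2T\nabla g).\tag{2.2}$$

Let $K\subseteq5RB^n$ and $0<\rho\le1$. Convolve $h_K$ with a smooth zonal kernel at scale $c\rho$ and add $\rho/2$. This gives a regular function $h$ with
$$|h-h_K|\le\rho,\qquad \tfrac\rho2I\le Qh\le C\rho^{-1}I.\tag{2.3}$$
Finally, let $\mathcal S$ be the set of regular functions with values in $[r/4,5R]$. For $w\in\mathcal S$, we have $|\nabla w|\le C$ and $c\le\int[w^j]\le C$. No constant $c$ or $C$ below depends on the second derivatives of such a function.

## 3 Approximation results

We begin with a comparison principle.

**Lemma 3.1.** *Let $\theta,w$ be positive and admissible. Put $t=\theta/w$ and $a_i=t^{-i}[\theta^i,w^{j-i}]$. If $\zeta\ge0$ is smooth and nonincreasing, then $I_i=\int\zeta(t)\theta a_i$ is nondecreasing in $i\in\{0,\dots,j\}$. If $\zeta=1$, then $I_0=I_1$. If $c\le t\le C$ and $c\le\theta\le C$, then*
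$$\int_{\{\theta<w\}}[w^j]\le C\int_{\{\theta<w\}}[\theta^j].\tag{3.1}$$

*Proof.* With $T=T(\theta^i,w^{j-1-i})$, identity (2.2) reads $t^i\theta(a_{i+1}-a_i)=\operatorname{div}(w^2T\nabla t)$. Multiply by the nonincreasing function $t^{-i}\zeta(t)$ and integrate by parts. This proves the first two claims. For (3.1), let $\zeta$ increase to the indicator of $(0,1)$ in the inequality $I_0\le I_j$. ∎

For the rest of this section, fix $w\in\mathcal S$ and put
$$\mu=[w^j],\qquad \mathcal Ag=\frac{\operatorname{div}(w^2T(w^{j-1})\nabla g)}{w\mu}.$$
By (2.2), $[wg,w^{j-1}]=\mu(\mathcal Ag+g)$.

**Lemma 3.2.** *Let $\tau$ be smooth with $|\tau-1|\le\frac12$, and let $\varepsilon>0$ and $0<\kappa\le\frac12$. There is a positive admissible function $\theta=tw$ with $\min\tau\le t\le\max\tau$ and*
$$[\theta^j]=t^j(1+\kappa\chi)^j\mu,\qquad\text{where }\chi=\tanh\frac{t-\tau}{\varepsilon}.\tag{3.2}$$

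*Proof.* In this proof, constants may depend on all the data. We use the continuity method along $1+x(\tau-1)$, $0\le x\le1$, starting from $\theta=w$. With $F=p^{1/j}$, the equation has the form
$$F(Q\theta)=\theta\,G(y,\theta),$$
where $G(y,z)$ is smooth, $G>0$ and $G_z>0$. The linearization at a solution is elliptic and maps the positive function $\theta$ to $-\theta^2G_z<0$. It is therefore invertible, by the maximum principle. It remains to prove a priori estimates.

At a maximum of $t$, we have $Q\theta\le tQw$. Hence $\chi\le0$ and $t\le\tau$ there. The minimum is treated in the same way.

Let $O$ be a rotation, and let $\lambda=\max_y\theta(Oy)/\theta(y)\ge1$ be attained at $y$. There $Q(\theta\circ O)\le\lambda Q\theta$, so $G(Oy,\lambda\theta(y))\le G(y,\theta(y))$. Since $G_z$ has a positive lower bound on the relevant compact set, $\lambda-1\le C\|O-I\|$. Thus $|\nabla\theta|\le C$.

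Put $W=Q\theta$ and $H=\operatorname{tr}W>0$. On the sphere, $\Delta W=\nabla^2H+dW-HI$. Concavity and homogeneity of $F$ give $\operatorname{tr}F'\ge1$. At a maximum of $H$, we therefore have
$$\Delta(F(W))\le\operatorname{tr}(F'\Delta W)\le dF-H.$$
On the other hand, $\Delta(\theta G)\ge-C$, because $(zG)_z>0$, $\Delta\theta\ge-d\theta$ and $|\nabla\theta|\le C$. Hence $H\le C$.

For $j\ge2$, we have $|W|\le H$ on $\Gamma$. As $F(W)\ge c$, the matrix $W$ stays in a compact subset of $\Gamma$. The Evans–Krylov and Schauder estimates [7] now bound all derivatives of $\theta$. For $j=1$, the equation is semilinear, and the Schauder estimates suffice. ∎

The next lemma shows that $\tau w$ is close to an admissible function outside a set whose size is controlled by $\mathcal A\tau$ alone.

**Lemma 3.3.** *Let $\kappa=2^{-j-1}$, let $\theta=tw$ be as in Lemma 3.2, and put $e=\int(\mathcal A\tau)^2\mu$. Then, for every Borel set $E$,*
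$$\int_{\{|t-\tau|>\varepsilon\}}\mu\le Ce,\qquad \int_E[(\theta+w)^j]\le C\int_E\mu+Ce.$$
*The constants do not depend on $\varepsilon$.*

*Proof.* Use the notation of Lemma 3.1 with $\zeta=1$. By (2.1) and (3.2),
$$a_i=(1+\kappa\chi)^i\mu+\eta_i,\qquad\eta_i\ge0,\quad\eta_j=0.$$
The equality $I_0=I_1$ gives $\kappa\int\theta\chi\mu=-\int\theta\eta_1\le0$. The inequality $I_i\le I_j$ then gives
$$\int\theta\eta_i\le\int\theta\big((j-i)\kappa\chi+2^j\kappa^2\chi^2\big)\mu\le\frac\kappa2\int\theta\chi^2\mu.\tag{3.3}$$
Next, $\mu\mathcal At=t(\kappa\chi\mu+\eta_1)$. Since $\chi$ is an increasing function of $t-\tau$, integration by parts gives $\int\chi\,\mathcal A(t-\tau)\,w\mu\le0$. Thus
$$\kappa\int\theta\chi^2\mu-\int\theta\eta_1\le\int|\chi|\,|\mathcal A\tau|\,w\mu.$$
By (3.3) and the Cauchy–Schwarz inequality, $\int\chi^2\mu\le Ce$. This proves the first claim. It also gives $\int\eta_i\le Ce$ by (3.3), and the second claim follows from $[(\theta+w)^j]=\sum_i\binom ji t^ia_i$. ∎

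We now apply Lemma 3.3 at all dyadic scales. The point of the following result is that a single function $f$ works for every $w'$ near $w$, although the measures $[w'^j]$ may be concentrated on quite different sets.

**Proposition 3.4.** *There is $\rho_0=\rho_0(n,r,R)>0$ with the following property. Let $0<\rho\le\rho_0$ and $m>0$, and let $g$ be smooth with $|g|\le1$ and*
$$\int\min\{|g|/\rho,1\}\,\mu+\int(\mathcal Ag)^2\mu\le m.\tag{3.4}$$
*Then there is a smooth function $f$ such that:*

(i) *$|f|\le C$ and $\int|wg-f|\,\mu\le C\rho m$.*

(ii) *If $w'$ is regular, $|w'-w|\le\rho$, and $h_2,\dots,h_j$ are smooth with $0\preceq h_k\preceq w+w'$, then*
$$\int\big|[f,h_2,\dots,h_j]\big|\le Cm,\qquad\int_{\{f\ne0\}}[w'^j]\le Cm.$$

*Proof.* Choose $N\ge1$ with $\rho\le4^{-N}<4\rho$, and put $\varepsilon=2^{-N}\rho\min\{m,1\}$. For $1\le i\le N$, let $t_i$ be given by Lemma 3.3 for $\tau_i=1+2^{-i}g$. Put
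$$g_i=2^i(t_i-1),\qquad E_i=\{|t_i-\tau_i|>\varepsilon\}.$$
Further, put $t_0=1$, $g_0=0$ and $E_0=\{|g|>\rho\}$. For all $i$, we then have $|g_i|\le1$ and $\int_{E_i}\mu\le C4^{-i}m$, and $|g_i-g|\le\rho$ outside $E_i$. For $i\ge1$, we even have $|g_i-g|\le2^i\varepsilon$ outside $E_i$.

Fix $i\ge1$ and let $E=E_i\cup E_{i-1}$. Write
$$w(g_i-g_{i-1})=2^{i-1}(\alpha-\beta),\qquad\alpha=(2t_i+1)w,\quad\beta=(t_{i-1}+2)w.$$
Both $\alpha-w$ and $\beta-w$ are admissible, and $2w\le\alpha,\beta\le4w$. Outside $E$, we have $|\alpha-\beta|\le10R\rho$. By Lemma 3.3,
$$\int_E\big([\alpha^j]+[\beta^j]\big)\le C4^{-i}m.\tag{3.5}$$

Put $C_2=(10R+1)/r$ and $C_1=2C_2+2/r$. Choose a smooth convex function $\zeta$ with $\zeta(z)=0$ for $z\le C_1\rho$ and $\zeta(z)=z-2C_1\rho$ for $z\ge3C_1\rho$. Define
$$f_i^+=\beta\,\zeta(\alpha/\beta-1),\qquad f_i^-=\alpha\,\zeta(\beta/\alpha-1),\qquad f=\sum_{i=1}^N2^{i-1}(f_i^+-f_i^-).$$
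By construction,
$$\big|w(g_i-g_{i-1})-2^{i-1}(f_i^+-f_i^-)\big|\le C\min\{2^i\rho,|g_i-g_{i-1}|\}.\tag{3.6}$$
Hence $|f-wg_N|\le C2^N\rho$, so $|f|\le C$.

Integrate the right side of (3.6) against $\mu$. The set $E$ contributes at most $C2^{-i}\rho m$. Its complement contributes at most $C2^i\varepsilon$ if $i\ge2$, and at most $C\varepsilon+C\rho m$ if $i=1$, by (3.4). In addition,
$$\int|g-g_N|\,\mu\le C2^N\varepsilon+C4^{-N}m.$$
Summation proves (i).

For (ii), let $U=\{\alpha-\beta>C_1\rho\beta\}$, so that $f_i^+$ and all its derivatives vanish outside $U$. Put
$$\xi=\frac{\alpha+\beta+w'-w}{2(1+C_2\rho)}.$$
For small $\rho_0$, the function $\xi$ is admissible, $c\le\xi\le C$, and $\beta+w'\preceq4\xi$. The inequality $\beta<\xi$ is equivalent to $\alpha-\beta+w'-w>2C_2\rho\beta$. Since $\beta\ge r/2$, the choice of $C_1$ and $C_2$ gives $U\subseteq\{\beta<\xi\}\subseteq E$. By (3.1) and (3.5),
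$$\int_U[\xi^j]\le C4^{-i}m.$$
The functions $\beta$, $w'$ and $h_k$ are all $\preceq4\xi$. Therefore
$$\int_U\big([w'^j]+[\beta,h_2,\dots,h_j]\big)\le C4^{-i}m.\tag{3.7}$$

With $z=\alpha/\beta-1\le1$, differentiation gives
$$Qf_i^+=\big(\zeta-(1+z)\zeta'\big)Q\beta+\zeta'Q\alpha+\beta\zeta''\,\nabla z\otimes\nabla z.$$
Thus $f_i^++2\beta\succeq0$. It follows that $X=[f_i^+,h_2,\dots,h_j]$ satisfies $X\ge-2\cdot\mathbf 1_U[\beta,h_2,\dots,h_j]$. By symmetry,
$$\int\beta X=\int f_i^+[\beta,h_2,\dots,h_j].$$
Together with (3.7), these two facts give $\int|X|\le C4^{-i}m$. The same argument applies to $f_i^-$, with $\alpha$ and $\beta$ interchanged. Summation over $i$ proves (ii). ∎

**Corollary 3.5.** *Under the assumptions of Proposition 3.4,*
$$\Big|\int wg\mu\Big|\le Cm\big(\rho+\rho^{-3j}m^{1/n}\big).$$

*Proof.* Let $w'$ be an approximation of $w$ as in (2.3). By (i), (ii) and symmetry,
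$$\Big|\int wg\mu\Big|\le C\rho m+\Big|\int f[w'^j]\Big|+\sum_{i=0}^{j-1}\Big|\int(w-w')[f,w^i,w'^{\,j-1-i}]\Big|\le C\rho m+C\rho^{-j}\|f\|_1.$$
By (ii), the set $\{f\ne0\}$ has Lebesgue measure at most $Cm\rho^{-j}$. Taking $h_k=\rho/2$ in (ii) gives $\|\Delta f+df\|_1\le Cm\rho^{1-j}$. Green's function of the sphere belongs to $L^{n/(n-1)}$, so
$$\|f\|_{n/(n-1)}\le C\big(\|\Delta f\|_1+\|f\|_1\big)\le Cm\rho^{-j}.$$
Hölder's inequality now gives $\|f\|_1\le C(m\rho^{-j})^{1+1/n}$. ∎

## 4 The linearized operator

**Lemma 4.1.** *For $w\in\mathcal S$ and smooth $h$,*
$$c\min_\ell\int(h-\ell)^2[w^j]\le C\Big(\int h[w^j]\Big)^2-\int h[h,w^{j-1}].$$

*Proof.* Put $\mu=[w^j]$ and $\mu'=[w^{j-1}]$. The operator $h\mapsto w[h,w^{j-1}]/\mu$ is elliptic and self-adjoint in $L^2(\mu/w)$. It fixes $w$ and annihilates the linear functions. By the Aleksandrov–Fenchel inequality [19, Thm. 7.3.1], it is nonpositive on the orthogonal complement of $w$.

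Let $h$ be a unit eigenfunction orthogonal to $w$ and to the linear functions, with eigenvalue $-\lambda\in[-1,0]$. It suffices to prove $\lambda\ge c$, and we use induction on $j$. First we show that
$$\int(h-\ell)^2\mu'\le C\lambda\quad\text{for some }\ell.\tag{4.1}$$
Note that $\int h\mu'=\int[h,w^{j-1}]=-\lambda\int h\mu/w=O(\lambda)$.

If $j=1$, then $\mu'=1$ and $\lambda=\frac1d\int|\nabla h|^2-\int h^2$. In this case, (4.1) follows by expansion in spherical harmonics.

If $j\ge2$, then $D=\lambda^2h^2\mu/w^2-[h,h,w^{j-2}]$ is nonnegative by (2.1), and $\int wD=\lambda^2+\lambda$. Hence
$$-\int h[h,w^{j-2}]=-\int[h,h,w^{j-2}]\le\int D\le C\lambda,$$
and the lemma for $j-1$ gives (4.1).

Put $k=h-\ell$ and $T=T(w^{j-1})$, so that $\operatorname{tr}T=\mu'$. Then $\int\langle T\nabla k,\nabla k\rangle=\lambda+\int k^2\mu'\le C\lambda$. Since $\langle T\nabla w,\nabla w\rangle\le C\mu'$, we obtain
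$$c\le\int k^2\mu=\int wk^2\mu'-2\int k\langle T\nabla k,\nabla w\rangle\le C\lambda.\qquad∎$$

Now let $u,v\in\mathcal S$ with $w=u+v\in\mathcal S$. Put $\mu=[w^j]$, $\phi=u-v$ and $u_x=(1-x)u+xv$. Define
$$\mathcal Lh=\int_0^1[h,u_x^{j-1}]\,dx,\qquad M_h=\max_{0\le x\le1}\big|[h,u_x^{j-1}]\big|.$$
Then
$$[u^j]-[v^j]=j\mathcal L\phi.\tag{4.2}$$
We have $Qu_x\le Qw$ for all $x$, and $Qu_x\ge\frac14Qw$ for $\frac14\le x\le\frac34$. The quantities $[h,u^i,v^{j-1-i}]$ are the Bernstein coefficients of the polynomial $x\mapsto[h,u_x^{j-1}]$. Therefore
$$\big|[h,u_{x_2},\dots,u_{x_j}]\big|\le CM_h\qquad(0\le x_k\le1).\tag{4.3}$$

The next lemma shows that the average $\mathcal L$ controls each of the operators being averaged.

**Lemma 4.2.** *For smooth $h$,*
$$\int\frac{M_h^2}{\mu}\le C\int\frac{(\mathcal Lh)^2}{\mu}+C\int h^2\mu.$$

*Proof.* For $j=1$, we have $M_h=|\mathcal Lh|$. Let $j\ge2$, and fix a point of the sphere. Write $A_x=Qu_x$, $A'=A_1-A_0$, $B=Qh$ and
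$$q(x)=p(A_x),\qquad z(x)=j\,p(B,A_x^{j-1}),\qquad z_2(x)=j(j-1)\,p(B^2,A_x^{j-2}),\qquad k=z/q.$$
Let $\langle\cdot,\cdot\rangle_x$ be minus the Hessian of $\log p$ at $A_x$. This form is positive semidefinite, and
$$z_2=q\big(k^2-\langle B,B\rangle_x\big),\qquad k'=-\langle B,A'\rangle_x,\qquad-(\log q)''=\langle A',A'\rangle_x.$$
The zeros of $q$ are real and lie outside $[0,1]$. Hence $-(\log q)''\le j(x^{-2}+(1-x)^{-2})$. For $0<\kappa\le1$, the weight $\omega=(x(1-x))^\kappa$ therefore satisfies
$$-(\log\omega q)''\ge(1+\kappa/j)\langle A',A'\rangle_x.$$

The Brascamp–Lieb inequality [4] states that, for a probability density $e^{-V}$ on an interval with $V''>0$, the variance of $k$ is at most the mean of $k'^2/V''$. We apply it to the normalization of $\omega q$. With all integrals over $[0,1]$, the Cauchy–Schwarz inequality for $\langle\cdot,\cdot\rangle_x$ then gives
$$\Big(1+\frac\kappa j\Big)\Big(\int\omega qk^2\,dx-\frac{(\int\omega z\,dx)^2}{\int\omega q\,dx}\Big)\le\int\omega q\,\langle B,B\rangle_x\,dx.$$
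Consequently,
$$\int\omega z_2\,dx\le-\frac\kappa j\int\frac{\omega z^2}q\,dx+2\,\frac{(\int\omega z\,dx)^2}{\int\omega q\,dx}.$$

Here $q\le\mu$ and $\int\omega q\,dx\ge c\mu$. Since $z$ is a polynomial of degree less than $j$, we have $\int\omega z^2dx\ge cM_h^2$. Since $\int(1-\omega)\,dx\le2\kappa$, we have $|\int\omega z\,dx|\le j|\mathcal Lh|+2j\kappa M_h$. The negative term is thus of order $\kappa$, whereas the error caused by the weight is of order $\kappa^2$. Fixing $\kappa=\kappa(n)$ small, we obtain the pointwise inequality
$$\int_0^1\omega(x)[h,h,u_x^{j-2}]\,dx\le\frac{C(\mathcal Lh)^2-cM_h^2}{\mu}.$$

Multiply by $w$ and integrate over the sphere. By symmetry and (4.3),
$$\Big|\int w[h,h,u_x^{j-2}]\Big|=\Big|\int h[h,w,u_x^{j-2}]\Big|\le C\int|h|M_h.$$
The Cauchy–Schwarz inequality completes the proof. ∎

**Lemma 4.3.** *There is $\eta_0=\eta_0(n,r,R)>0$ such that, if $\|\phi\|_\infty\le\eta_0$, then every smooth $h$ satisfies*
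$$\min_\ell\int(h-\ell)^2\mu\le C\int\frac{(\mathcal Lh)^2}\mu.$$

*Proof.* We may assume that the minimum is attained at $\ell=0$. Put $X^2=\int h^2\mu$ and $Y^2=\int(\mathcal Lh)^2/\mu$. Lemma 4.2 gives $\int M_h\le C(X+Y)$.

Consider the symmetric form $\int h[u_{x_1},\dots,u_{x_j}]$. By (4.3), changing one parameter $x_k$ changes it by at most $C\|\phi\|_\infty\int M_h$. Both $\int h[u_x^j]$ and $\frac12\int w\mathcal Lh$ are averages of values of this form. Hence
$$\Big|\int h[u_x^j]\Big|\le CY+C\eta_0(X+Y).$$
Apply Lemma 4.1 to $u_x$ and integrate over $x$. This gives
$$cX^2\le C\big(Y+\eta_0(X+Y)\big)^2+XY.$$
For small $\eta_0$, it follows that $X\le CY$. ∎

## 5 Stability results

### 5.1 Averages of area measures

Let $\mathcal B_j(K,\rho)$ be the weakly closed convex hull of the measures $S_j(K',\cdot)$ with $\delta(K',K)\le\rho$.

**Theorem 5.1.** *Let $1\le j\le n-1$, $K,L\in\mathcal K^n(r,R)$ and $0<\rho\le\frac12$. Suppose that there are $\nu_1\in\mathcal B_j(K,\rho)$ and $\nu_2\in\mathcal B_j(L,\rho)$ with $\|\nu_1-\nu_2\|_{TV}\le\rho^{n+j}$. Then*
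$$\delta^t(K,L)\le C(n,r,R)\,\rho\log(1/\rho).$$

*Proof.* We may assume that $\rho$ is small. The distance $\delta^t(K,L)$ tends to $0$ uniformly as $\rho\to0$. Otherwise, the selection theorem and weak continuity would give two bodies with interior points that have the same $j$th area measure but are not translates.

We can therefore translate the bodies so that $rB^n\subseteq K\subseteq RB^n$ and $\delta(K,L)\le\frac12\min\{r,\eta_0\}$. Choose approximations $u$ of $h_K$ and $v$ of $h_L$ as in (2.3). For small $\rho$, the assumptions of Section 4 hold, including $\|\phi\|_\infty\le\eta_0$. Moreover, $\mu\ge\rho^j$.

Put $\bar\mu=\mathcal Lw$, so that $c\mu\le\bar\mu\le\mu$. Let $\pi$ be the measure with density $w\bar\mu$. Define $\mathcal G$ by
$$\mathcal L(wg)=\bar\mu(\mathcal Gg+g).$$
By (2.2), $\mathcal G$ is elliptic, has no term of order zero, and is self-adjoint in $L^2(\pi)$. Let $\ell$ be the best linear approximation of $\phi$ in $L^2(\mu)$, and put $\Psi=(\phi-\ell)/w$. In this proof, $L^q$ norms refer to $\pi$. It suffices to show that $\|\Psi\|_\infty\le C\rho\log(1/\rho)$.

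*Step 1: a weak form of the hypothesis.* Let $g$ be smooth with $|g|\le1$ and
$$\int\min\{|g|/\rho,1\}\,d\pi+\int(\mathcal Gg)^2d\pi\le Cm,\tag{5.1}$$
where $m\ge c\rho^{d+j}$. We claim that
$$\Big|\int\Psi(\mathcal Gg+g)\,d\pi\Big|\le C\rho m.\tag{5.2}$$
We have $\int g^2d\pi\le Cm$ and $|[wg,w^{j-1}]|\le2^{j-1}M_{wg}$. Lemma 4.2 therefore gives $\int(\mathcal Ag)^2\mu\le Cm$. Let $f$ be given by Proposition 3.4 with the parameters $3\rho$ and $Cm$.

If $u'$ is regular and $|u'-u|\le3\rho$, then part (ii) with $w'=u'+v$ gives
$$\Big|\int f\big([u'^j]-[u^j]\big)\Big|=\Big|\sum_{i=0}^{j-1}\int(u'-u)[f,u'^{\,i},u^{j-1-i}]\Big|\le C\rho m.$$
By approximation and averaging, $|\int f\,d\nu_1-\int f[u^j]|\le C\rho m$. The same holds for $\nu_2$ and $v$. Since $|f|\le C$ and $\rho^{n+j}\le C\rho m$, it follows that
$$\Big|\int f\big([u^j]-[v^j]\big)\Big|\le C\rho m.$$
As $[u^j],[v^j]\le\mu$, part (i) allows us to replace $f$ by $wg$. Now (5.2) follows from (4.2), the symmetry of $\mathcal L$, and $\mathcal L\ell=0$.

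*Step 2: an $L^2$ estimate.* The resolvent $\mathcal R=(1-\mathcal G)^{-1}$ is self-adjoint and is a contraction in the supremum norm. For smooth $b$ with $|b|\le1$, the function $g=\mathcal Rb$ satisfies (5.1) with $m=1$, and $\mathcal Gg+g=2\mathcal Rb-b$. By (5.2) and duality, $\|2\mathcal R\Psi-\Psi\|_1\le C\rho$. Hence
$$\|2\mathcal R\Psi-\Psi\|_2^2\le C\rho\|\Psi\|_\infty.$$
Apply Lemma 4.3 to $h=w\mathcal R\Psi$, for which $\mathcal Lh=\bar\mu(2\mathcal R\Psi-\Psi)$. Since $w\Psi=2h-w(2\mathcal R\Psi-\Psi)$, the choice of $\ell$ gives
$$\|\Psi\|_2^2\le C\rho\|\Psi\|_\infty.\tag{5.3}$$

*Step 3: comparison of averages.* For $m>0$, define
$$\Theta(m)=\frac1m\sup\Big\{\int\Psi b\,d\pi:\ b\text{ smooth},\ 0\le b\le1,\ \int b\,d\pi\le m\Big\}.$$
Put $\gamma=1/(n(3j+1))$. Let $c\rho^{d+j}\le m\le m_0$, where $m_0^\gamma\le\rho_0$. Let $b$ be as in the definition of $\Theta(m)$, and put $\varepsilon=\min\{\rho,m^\gamma\}$. The equation
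$$g-\mathcal Gg+\tfrac12\chi=b,\qquad\chi=\tanh(g/\varepsilon),$$
has the subsolution $0$ and the supersolution $1$. It therefore has a smooth solution with $0\le g\le1$.

Integration gives $\int(g+\frac12\chi)\,d\pi\le m$. Thus $\|\mathcal Gg\|_1\le2m$ and $|\mathcal Gg|\le2$. Also $\min\{g/\varepsilon,1\}\le2\chi$. Consequently, (5.1) holds, and it also holds with $m^\gamma$ in place of $\rho$. By Lemma 4.2 and Corollary 3.5 with the parameter $m^\gamma$,
$$\int g\,d\pi\le Cm^{1+\gamma}.$$
Now write $b=\frac12\chi+2g-(\mathcal Gg+g)$. Since $0\le\chi\le1$ and $\int\chi\,d\pi\le2m$, we have $\frac12\int\Psi\chi\,d\pi\le m\Theta(2m)$. Together with (5.2), this yields
$$\Theta(m)\le\Theta(2m)+Cm^\gamma\|\Psi\|_\infty+C\rho.\tag{5.4}$$

*Step 4: conclusion.* The functions $\phi$ and $w$ have bounded Lipschitz constants, and $\|\ell\|_\infty\le C(1+\|\Psi\|_\infty)$. So $\Psi$ has Lipschitz constant at most $C(1+\|\Psi\|_\infty)$. Every cap of radius $\rho$ has $\pi$-measure at least $c\rho^{d+j}$. Testing with a function supported in such a cap around a maximum point of $\Psi$, we find $m_*=2^{-i}m_0$, comparable to $\rho^{d+j}$, with
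$$\max\Psi\le\Theta(m_*)+C\rho(1+\|\Psi\|_\infty).$$
Sum (5.4) over $m=m_*,2m_*,\dots,m_0$, and use $\Theta(2m_0)\le m_0^{-1/2}\|\Psi\|_2$. The same argument applies to $-\Psi$. With (5.3), we obtain
$$\|\Psi\|_\infty\le Cm_0^{-1/2}\big(\rho\|\Psi\|_\infty\big)^{1/2}+C(m_0^\gamma+\rho)\|\Psi\|_\infty+C\rho\log(1/\rho),$$
where $C$ does not depend on $m_0$. Fix $m_0$ with $Cm_0^\gamma\le\frac14$. For small $\rho$, this gives $\|\Psi\|_\infty\le C\rho\log(1/\rho)$. ∎

The logarithm in Theorem 5.1 is necessary whenever the problem is nonlinear.

**Theorem 5.2.** *Let $2\le j\le n-1$. For all small $\rho>0$, there are bodies $K_+,K_-,L\in\mathcal K^n(\frac12,2)$ with $\delta(K_\pm,B^n)\le\rho$,*
$$S_j(L,\cdot)=\tfrac12S_j(K_+,\cdot)+\tfrac12S_j(K_-,\cdot)\qquad\text{and}\qquad\delta^t(L,B^n)\ge c(n)\,\rho\log(1/\rho).$$

*Proof.* We use bodies of revolution, as in Firey [5]. Let $\xi$ be smooth with compact support in $(0,1)$ and $\xi'>-1$. With $\tau=\sqrt{1-y_n^2}$, put
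$$h_\xi(y)=1-|y_n|\int_\tau^1\xi(x)(1-x^2)^{-3/2}\,dx.$$
This function is smooth and even. The eigenvalues of $Qh_\xi$ are $1+\xi'(\tau)$ and, with multiplicity $d-1$, $1+\xi(\tau)/\tau$. Hence $h_\xi$ is regular, and
$$[h_\xi^j]=\frac{\tau^{1-d}}d\,\partial_\tau\big(\tau^{d-j}(\tau+\xi)^j\big).\tag{5.5}$$

Fix a smooth $\xi_0\ne0$ with support in $(0,1)$, $\int_0^1\xi_0\,dx=0$ and $|\xi_0'|\le\frac12$. For large $N$, put $a=1/(2N+2)$ and
$$\xi(\tau)=a\sum_{i=1}^N\xi_0(\tau/a-i).$$
The primitive of $\xi$ is $O(a^2)$, so integration by parts gives $|h_{\pm\xi}-1|\le Ca^2$. Let $K_\pm$ have the support functions $h_{\pm\xi}$.

Define $\tilde\xi$ by $2(\tau+\tilde\xi)^j=(\tau+\xi)^j+(\tau-\xi)^j$. Then $\tilde\xi'>-1$ and $0\le\tilde\xi\le a$. By (5.5), the body $L$ with support function $h_{\tilde\xi}$ has the required area measure. Since $j\ge2$ and $|\xi|\le\tau/2$,
$$\tilde\xi\ge\sqrt{\tau^2+\xi^2}-\tau\ge\frac{\xi^2}{3\tau}.$$
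As $L$ is origin-symmetric,
$$\delta^t(L,B^n)\ge1-h_L(e_n)\ge\frac13\int_0^1\frac{\xi^2}\tau\,d\tau\ge ca^2\log N.$$
Take the smallest $N$ for which $Ca^2\le\rho$. ∎

### 5.2 Minkowski tensors

**Theorem 5.3.** *Let $1\le j\le n-1$, $s\ge2$ and $K,L\in\mathcal K^n(r,R)$. Put*
$$\rho=\frac{\log s}s+\|\psi_j^s(K)-\psi_j^s(L)\|^{1/(n+j)}.$$
*Then $\delta^t(K,L)\le C\rho\log(2+1/\rho)$. In particular, if $K$ and $L$ have the same tensors of order $j$ up to rank $s$, then $\delta^t(K,L)\le Cs^{-1}\log^2s$.*

*Proof.* We may assume that $K,L\subseteq RB^n$ and that $\rho$ is small. Put $a=C_3s^{-1}\log s$, with $C_3=C_3(n)\ge2$ to be chosen. Let $P$ be the probability density on $SO(n)$ proportional to
$$\mathsf T_{\lfloor s/2\rfloor}\Big(1+\frac{a^2-\|O-I\|^2}{4n}\Big)^2.$$
Here $\mathsf T_k$ is the Chebyshev polynomial, and $\|O-I\|^2=2n-2\operatorname{tr}O\le4n$. Thus $P$ is a polynomial of degree at most $s$ in the entries of $O$.

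The displayed expression is at most $1$ when $\|O-I\|\ge a$. It is at least $\frac14e^{csa}$ on the set $\{\|O-I\|\le a/2\}$, which has Haar measure at least $ca^{n^2}$. For large $C_3$, the set $\{\|O-I\|\ge a\}$ therefore has $P$-probability at most $Cs^{-2n}$.

The operator $(\Pi Y)(y)=\int Y(Oy)P(O)\,dO$ is a contraction in $L^2$ and preserves each space of spherical harmonics. We claim that it annihilates the harmonics of degree $k>s$. These are spanned by the real and imaginary parts of the functions $Y=(\langle\cdot,e\rangle+\mathrm i\langle\cdot,e'\rangle)^k$, with $e,e'$ orthonormal. Let $O_\vartheta$ be the rotation by $\vartheta$ in the plane of $e,e'$. Replace $O$ by $O_\vartheta O$ in the integral and average over $\vartheta$. The function $Y$ acquires the factor $e^{\mathrm ik\vartheta}$, while $P(O_\vartheta O)$ is a trigonometric polynomial in $\vartheta$ of degree at most $s$. Hence $\Pi Y=0$.

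It follows that the signed measure
$$\int\big(S_j(OK,\cdot)-S_j(OL,\cdot)\big)P(O)\,dO$$
has a density whose $L^2$ norm is at most $\|\psi_j^s(K)-\psi_j^s(L)\|$. Now condition $P$ on the set $\{\|O-I\|<a\}$. This gives measures $\nu_1\in\mathcal B_j(K,Ra)$ and $\nu_2\in\mathcal B_j(L,Ra)$ with
$$\|\nu_1-\nu_2\|_{TV}\le C\|\psi_j^s(K)-\psi_j^s(L)\|+Cs^{-2n}.$$
Theorem 5.1 applies with $C\rho$ in place of $\rho$. ∎

**Theorem 5.4.** *For $n\ge2$ and $s\ge1$, there are $K,L\in\mathcal K^n(1,\pi+\sqrt n)$ that have the same tensors up to rank $s$ of every order $1\le j\le n-1$ and satisfy $\delta^t(K,L)\ge1/(32s)$.*

*Proof.* Let $F(\vartheta)=\sum_{|k|\le s}(1-\frac{|k|}{s+1})e^{2\mathrm ik\vartheta}$, which is a nonnegative Fejér kernel. Let $D_\pm$ be the origin-symmetric planar bodies with curvature functions $1+F(\vartheta)(1\pm\cos6s\vartheta)$. They contain the unit disc and have perimeter $4\pi$, so they lie in the disc of radius $\pi$.

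Their support functions have the form $h_0\pm h_1$, where $h_0$ has frequencies at most $2s$ and $h_1$ has frequencies in $[4s,8s]$. Hence $D_+$ and $D_-$ have the same area, and their first area measures have the same moments up to order $s$. Further,
$$|h_1(0)|=\sum_{|k|\le s}\frac{1-|k|/(s+1)}{(6s+2k)^2-1}\ge\frac1{64s}.$$
Put $K=D_+\times[-1,1]^{n-2}$ and $L=D_-\times[-1,1]^{n-2}$. By central symmetry, $\delta^t(K,L)\ge2|h_1(0)|$.

For a polygon $D$, the faces and normal cones of $D\times[-1,1]^{n-2}$ are products. The spherical moments of a normal cone are constant multiples of its Gaussian moments, and these factorize. So every tensor of this product of rank at most $s$ is a fixed affine function of the area of $D$ and the moments of $S_1(D,\cdot)$ up to order $s$. By continuity, this holds for all planar bodies $D$. Thus $K$ and $L$ have the same tensors up to rank $s$. ∎

### 5.3 Comparison with volume tensors

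The volume tensors $\int_Kx^s\,dx$ are not translation invariant, and for them the optimal exponent is $2$. Kousholt and Schulte [14] proved stability estimates for these tensors in the plane. The argument below uses an eigenvalue bound of Lasserre's type [15]. Orthogonal polynomials were applied to support functions earlier in [8].

**Proposition 5.5.** *Let $K,L\subseteq RB^n$ be convex bodies with interior points and with the same volume tensors up to rank $s\ge3$. Then $\delta(K,L)\le C(n)Rs^{-2}$, and the order $s^{-2}$ is optimal.*

*Proof.* Put $k=\lfloor(s-1)/2\rfloor$. For a unit vector $y$, define
$$\lambda_K(y)=\max_{q}\frac{\int_K\langle x,y\rangle\,q(\langle x,y\rangle)^2\,dx}{\int_Kq(\langle x,y\rangle)^2\,dx}\le h_K(y),$$
where $q$ ranges over the nonzero polynomials of degree at most $k$. By assumption, $\lambda_K=\lambda_L$.

Let $J$ be the orthogonal polynomial of degree $k+1$ for the weight $z^{n-1}$ on $[0,1]$. Its smallest zero satisfies $z_0\le C(n)s^{-2}$ [22, Thm. 8.1.2]. With $q=J/(z-z_0)$, we have $\int_0^1(z-z_0)q^2z^{n-1}dz=0$.

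Let $b$ be the width of $K$ in direction $y$, and let $A(z)$ be the volume of the section of $K$ at height $h_K(y)-zb$. By convexity, $A(z)/z^{n-1}$ is nonincreasing. Hence $\int_0^1(z-z_0)q^2A\,dz\le0$, which gives $h_K-\lambda_K\le2Rz_0$. The same holds for $L$, and the estimate follows.

A regular $(s+1)$-gon inscribed in the unit circle and its rotation by $\pi/(s+1)$ have the same moments up to order $s$. Their distance is $1-\cos(\pi/(s+1))$. Products with a cube give examples in $\mathbb R^n$. ∎

## 6 Reconstruction of shape from harmonic intrinsic volumes

Let $K_0\in\mathcal K^n(r,R)$ be unknown, and let $\epsilon_s$ be a vector of $m_s$ noise variables with mean zero and variances at most $\sigma_s^2$.

**Algorithm Harmonic Intrinsic Volume LSQ (order $j$)**

- **Input:** The radii $r,R$ and the measurements $\psi_j^s(K_0)+\epsilon_s$.
- **Task:** Find a convex body that approximates the shape of $K_0$.
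- **Action:** Choose $\hat K_s$ to minimize $\|\psi_j^s(K_0)+\epsilon_s-\psi_j^s(K)\|$ over $K\in\mathcal K^n(r,R)$.

A minimizer exists, since the class is compact up to translations.

**Theorem 6.1.** *Put $\rho_s=s^{-1}\log s+\|\epsilon_s\|^{1/(n+j)}$. Every output satisfies*
$$\delta^t(K_0,\hat K_s)\le C\rho_s\log(2+1/\rho_s).$$
*The bound tends to zero in probability if $s^{n-1}\sigma_s^2\to0$, and almost surely if $\sum_ss^{n-1}\sigma_s^2<\infty$.*

*Proof.* Comparison with $K_0$ gives $\|\psi_j^s(\hat K_s)-\psi_j^s(K_0)\|\le2\|\epsilon_s\|$, so Theorem 5.3 applies. The convergence statements follow from $\mathbb E\|\epsilon_s\|^2\le m_s\sigma_s^2$. ∎

For $j=n-1$ and small noise, the output of Kousholt's unconstrained algorithm lies in a fixed class $\mathcal K^n(r,R)$ [12, Lemma 6.3]. The convergence statements of Theorem 6.1 therefore hold for that algorithm as well. They weaken the assumptions $\sigma_s^2=O(s^{-(2n-2+\varepsilon)})$ and $\sigma_s^2=O(s^{-(2n-1+\varepsilon)})$ made in [12]. We do not claim that the noise exponent $1/(n+j)$ is optimal.
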